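\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\core}{core}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A short proof of the Mantero--Xie theorem on conormal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a perfect ideal of a regular local ring that is generically a complete intersection. Mantero and Xie found several classes of such ideals for which $R/I$ is Gorenstein whenever $I/I^2$ is Cohen--Macaulay. We give a short proof of their theorem, valid in every characteristic. The main tool is a formula for the change in the colength of the square of an ideal when a linear socle element is removed. It replaces the structure theory of stretched algebras, the use of linkage, and most of the case analysis in low multiplicity.
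\end{abstract}

\maketitle

An ideal $I$ of a regular local ring $R$ is a complete intersection exactly when its conormal module $I/I^2$ is free over $R/I$ \cite{Va1}, and even finite projective dimension suffices \cite{Br}. A conjecture of Vasconcelos (\cite[Conjecture~B]{Va2}, \cite[Conjecture~3.12]{SVV}) suggests a parallel for the Gorenstein property and leads to the following question. \emph{Suppose $I$ is Cohen--Macaulay and generically a complete intersection. If $I/I^2$ is Cohen--Macaulay, must $R/I$ be Gorenstein?}

Positive answers were obtained for
\begin{itemize}
\item perfect primes of height two, by Herzog \cite{He};
\item licci ideals, by Huneke and Ulrich \cite{HU};
\item squarefree monomial ideals whose square is Cohen--Macaulay over all fields, by Rinaldo, Terai and Yoshida \cite{RTY}.
\end{itemize}
Mantero and Xie \cite{MX} showed that the answer is negative in general, and positive for five further classes. We reprove their main result \cite[Theorem~0.1]{MX} in the following form.

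\begin{Theorem}\label{Main}
Let $R$ be a regular local ring containing a field (resp.\ a polynomial ring over a field), and let $I$ be a Cohen--Macaulay (resp.\ homogeneous Cohen--Macaulay) ideal that is generically a complete intersection. Write $c$ for the embedding codimension and $e$ for the multiplicity of $R/I$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $I$ is generated by monomials in a regular system of parameters (resp.\ in the variables), and the same monomials generate a Cohen--Macaulay ideal in a polynomial ring over $\mathbb F_2$;
\item[(b)] $R/I$ is stretched;
\item[(c)] $R/I$ is short of socle degree at least $3$;
\item[(d)] $R/I$ is short of socle degree $2$, and either $c\le 4$ or, with $q=\binom{c+2}{2}-e$,
\[
(c+1)e<\max\left\{\tbinom{c+3}{3},\ \tbinom{c+4}{4}-\tbinom{q+1}{2},\ \tbinom{c+5}{5}-\tbinom{q+1}{2}-q\tbinom{c+2}{3}\right\};
\]
\item[(e)] $e\le c+4$.
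\end{enumerate}
If $I/I^2$ (equivalently, $R/I^2$) is Cohen--Macaulay, then $R/I$ is Gorenstein.
\end{Theorem}

The three terms in (d) give, after solving for $q$, the three numerical conditions of \cite[Proposition~4.5]{MX}. The hypotheses are slightly weaker than those of \cite{MX}, where characteristic $2$ is excluded and where (a) asks that the ideal and its square be Cohen--Macaulay over every field. Ten general points of $\mathbb P^5$ show that (d) and (e) are sharp \cite[Example~6.1]{MX}.

The only earlier proof we know is that of \cite{MX}, and we keep its starting point, which is to compare two lengths in an Artinian reduction. That proof goes on to use the theorem of Huneke and Ulrich for $c\le2$. It uses the structure theorem for stretched algebras of Sally \cite{Sa} and Elias--Valla \cite{EV} to calculate squares explicitly, and it treats the Hilbert function $(1,c,2,1)$ through a series of subcases. It also quotes the main theorem of \cite{RTY} and a result of Chiantini, Orecchia and Ramella \cite{COR}.

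None of these results, and no lemma of \cite{MX}, is assumed here. We show instead that the socle of a smallest counterexample lies in the square of the maximal ideal (Proposition~\ref{descent}). This settles (b) immediately. For (e) it leaves the algebras of socle degree $2$ and one further family, which deforms to them. Apart from basic commutative algebra, we quote only Stanley's textbook criterion for Gorenstein complexes.

Section~1 contains the Artinian reduction. Section~2 proves Proposition~\ref{descent} and part (b). Section~3 deduces (a) from (b). Section~4 proves (c) and (d), and Section~5 proves (e).

\section{Preliminaries}

We write $\lambda$ for length and $\mu$ for the minimal number of generators. Theorem~\ref{Main} is unaffected by localizing at the homogeneous maximal ideal, adjoining a transcendental to the residue field, or completing. So we assume that $R$ is a power series ring over an infinite field $k$, and that $I\ne0$.

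Let $Q$ be a power series ring in $c$ variables over any field, with maximal ideal $\n$. For an $\n$-primary ideal $J$ put
\[
\delta(J)=\lambda(Q/J^2)-(c+1)\lambda(Q/J).
\]
If $J$ is a complete intersection, then $J/J^2\simeq (Q/J)^c$ and $\delta(J)=0$. The next observation is the length comparison underlying \cite{MX}.

\begin{Proposition}\label{reduction}
Let $I$ be Cohen--Macaulay and generically a complete intersection. Let $\underline y$ be part of a regular system of parameters of $R$ and a system of parameters for $R/I$. Put $Q=R/(\underline y)$ and $J=IQ$. Then $I/I^2$ is Cohen--Macaulay if and only if $R/I^2$ is, if and only if $\delta(J)=0$.
\end{Proposition}

\begin{proof}
The first equivalence is the depth lemma. Let $g=\operatorname{ht}I=\dim Q$. At each minimal prime $\p$ of $I$ we have $\lambda(R_\p/I_\p^2)=(g+1)\lambda(R_\p/I_\p)$. The associativity formula gives
\[
e(\underline y;R/I^2)=(g+1)\,e(\underline y;R/I)=(g+1)\lambda(Q/J).
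\]
So $\delta(J)=\lambda(R/(I^2,\underline y))-e(\underline y;R/I^2)$, which vanishes exactly when $R/I^2$ is Cohen--Macaulay \cite[\S4.7]{BH}.
\end{proof}

\begin{Lemma}\label{linear}
Every $\n$-primary ideal $J$ can be replaced by one contained in the square of the maximal ideal of a smaller power series ring, without changing $Q/J$ or $\delta(J)$.
\end{Lemma}

\begin{proof}
If $z\in J\setminus\n^2$, write $Q=Q'[[z]]$ and $J=J'\oplus Qz$ with $J'\subseteq Q'$. Then $J^2=J'^2\oplus J'z\oplus Qz^2$, so $Q/J=Q'/J'$ and $\delta(J)=\delta(J')$. Now repeat.
\end{proof}

Choose $\underline y$ to generate a minimal reduction of the maximal ideal of $R/I$. These elements are part of a minimal generating set of that ideal, so Proposition~\ref{reduction} applies. The ring $A=R/(I,\underline y)$ has length $e$ and embedding dimension $c$, and it is Gorenstein if and only if $R/I$ is. From now on we write
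\[
A=Q/J,\qquad J\subseteq\n^2,\qquad c=\dim Q,\qquad \m=\n/J .
\]
The algebra $A$ is \emph{stretched} if $\m^2$ is principal (possibly zero). It is \emph{short of socle degree $s$} if $\n^{s+1}\subseteq J\subsetneq\n^s$. The same terms apply to $R/I$ when they apply to one such reduction $A$. Condition (e) says that $\lambda(\m^2)\le3$.

Call $J$ \emph{bad} if $Q/J$ is not Gorenstein and $\delta(J)\le0$. This forces $c\ge 2$. To prove parts (b)--(e), it suffices to show that no bad ideal defines an algebra of the kind in question.

\section{Stretched algebras}

\begin{Lemma}\label{formula}
Suppose $z\in\n\setminus\n^2$ and $z\n\subseteq J$. Write $Q=Q'[[z]]$, let $\n'$ be the maximal ideal of $Q'$, and put $J'=J\cap Q'$. Then $Q'/J'=A/zA$ and
\[
\delta(J)=\delta(J')+\mu(J').
\]
\end{Lemma}

\begin{proof}
Since $z\n\subseteq J\subseteq\n^2$, we have $J=J'\oplus\n'z\oplus Qz^2$ with $J'\subseteq\n'^2$. Hence
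\[
J^2=J'^2\oplus\n'J'z\oplus\n'^2z^2\oplus\n'z^3\oplus Qz^4 .
\]
With $e'=\lambda(Q'/J')$, this gives $\lambda(Q/J)=e'+1$ and
\[
\lambda(Q/J^2)=\lambda(Q'/J'^2)+\bigl(e'+\mu(J')\bigr)+c+1 .
\]
Subtract $(c+1)(e'+1)$, and recall that $\dim Q'=c-1$.
\end{proof}

\begin{Proposition}\label{descent}
If $J$ is bad and $\soc A\not\subseteq\m^2$, then some proper quotient of $A$ is defined by a bad ideal.
\end{Proposition}

\begin{proof}
Lemma~\ref{formula} applies and gives $\delta(J')\le-\mu(J')<0$. If $B=Q'/J'$ is not Gorenstein, then $J'$ is bad.

Suppose $B$ is Gorenstein. As $\delta(J')\neq0$, the ideal $J'$ is not a complete intersection, so $\dim Q'=c-1\ge2$ and $\mu(J')\ge c$. Put $K=J':\n'$, so that $Q'/K=B/\soc B$. The Matlis dual of this ring is the maximal ideal of $B$, which needs $c-1\ge2$ generators. Thus $Q'/K$ is not Gorenstein. Since $J'^2\subseteq K^2$ and $\lambda(K/J')=1$,
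\[
\delta(K)\le\delta(J')+c\le c-\mu(J')\le0 .
\]
So $K$ is bad.
\end{proof}

\begin{Theorem}\label{stretched}
If $A$ is stretched, then $J$ is not bad. Hence Theorem~\ref{Main}\,(b) holds.
\end{Theorem}

\begin{proof}
Take a counterexample of least length. Quotients of $A$ are stretched, so $\soc A\subseteq\m^2$ by Proposition~\ref{descent}. By Macaulay's bound on Hilbert functions, $\m^i$ is principal for all $i\ge2$. A nonzero socle element therefore generates some $\m^i$, which must be the last nonzero power of $\m$. Thus $\lambda(\soc A)=1$ and $A$ is Gorenstein, a contradiction.
\end{proof}

\begin{Corollary}\label{minimal}
Let $I$ be as in Theorem~\ref{Main}. If $e=c+1$ and $I/I^2$ is Cohen--Macaulay, then $c\le1$.
\end{Corollary}

\begin{proof}
Here $\m^2=0$. So $A$ is stretched, hence Gorenstein, and its socle contains $\m$.
\end{proof}

\section{Monomial ideals}

We polarize, as in \cite{MX}, and then follow Rinaldo, Terai and Yoshida \cite[Section~2]{RTY} in examining small links and passing through characteristic $2$. Corollary~\ref{minimal} takes the place of the results on symbolic squares that they use.

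Recall that $\core\Delta$ is obtained from a simplicial complex $\Delta$ by deleting the vertices that lie in all facets. We write $\widetilde\chi$ for the reduced Euler characteristic.

\begin{Theorem}[{Stanley \cite[Chapter~II, Theorem~5.1]{St}}]\label{Stanley}
Let $\Delta$ be Cohen--Macaulay over a field $L$, with $\dim\Delta\ge1$. Suppose that every one-dimensional link is a cycle or a path with at most three vertices. Then $L[\Delta]$ is Gorenstein if and only if $\widetilde\chi(\core\Delta)=(-1)^{\dim\core\Delta}$. This equality is automatic if $\operatorname{char}L=2$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Main}\,(a)]
Let $I_\Delta$ be the polarization of $I$. Over any field, $I$ is recovered from $I_\Delta$ by factoring out a sequence of differences of variables that is regular modulo $I_\Delta$ \cite[Lemma~4.2.16]{BH}. So $\Delta$ is Cohen--Macaulay over $k$ and over $\mathbb F_2$, and it suffices to show that $k[\Delta]$ is Gorenstein. The ideal $I_\Delta$ is radical, hence generically a complete intersection, and it shares an Artinian reduction $J$ with $I$. By Proposition~\ref{reduction}, $I_\Delta/I_\Delta^2$ is Cohen--Macaulay.

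Localizing $I_\Delta$ at the prime $(x_i: i\notin F)$ gives the Stanley--Reisner ideal of the link of the face $F$, over the field $k(x_i:i\in F)$. Thus Corollary~\ref{minimal} applies to every link. A set of $r$ points has $(c,e)=(r-1,r)$, and a path on $r$ vertices has $(c,e)=(r-2,r-1)$. So a zero-dimensional link has at most two points, and a link that is a path has at most three vertices.

If $\dim\Delta\le0$, we are done. Otherwise each one-dimensional link is a connected graph with all degrees at most $2$. It is therefore a cycle or a path with at most three vertices. Theorem~\ref{Stanley} over $\mathbb F_2$ gives the equality for $\widetilde\chi$, and Theorem~\ref{Stanley} over $k$ then shows that $k[\Delta]$ is Gorenstein.
\end{proof}

\section{Short algebras}

Let $n_i=\binom{c+i-1}{i}$ and $N_i=\binom{c+i}{i}$ count the monomials of degree $i$ and of degree at most $i$. Suppose $A$ is short of socle degree $s$. Then $J$ is generated by $\n^{s+1}$ and $q$ independent forms of degree $s$, and $\lambda(A)=N_s-q$. The homogeneous ideal $J^2$ vanishes in degrees below $2s$. It has dimension at most $\binom{q+1}{2}$ in degree $2s$, and at most $qn_{s+1}$ in degree $2s+1$. As in \cite[Section~4]{MX}, we obtain
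\begin{equation}\label{bounds}
\delta(J)\ge\max\{\beta_0,\beta_1,\beta_2\},
\end{equation}
where
\[
\beta_0=N_{2s-1}-(c+1)(N_s-q),\quad
\beta_1=\beta_0+n_{2s}-\tbinom{q+1}{2},\quad
\beta_2=\beta_1+n_{2s+1}-qn_{s+1}.
\]

\begin{Theorem}\label{short}
If $s\ge3$ and $c\ge2$, then $\delta(J)>0$. Hence Theorem~\ref{Main}\,(c) holds.
\end{Theorem}

\begin{proof}
Fix $c$ and $q$. Raising $s$ by one adds $n_{2s}+n_{2s+1}-(c+1)n_{s+1}$ to $\beta_0$. The ratios $n_{2s}/n_{s+1}=\prod_{j=1}^{c-1}\frac{2s+j}{s+1+j}$ and $n_{2s+1}/n_{s+1}=\prod_{j=1}^{c-1}\frac{2s+1+j}{s+1+j}$ increase with $s$, so
\[
\frac{n_{2s}+n_{2s+1}}{n_{s+1}}\ge\frac{n_6+n_7}{n_4}=c+1+\frac{(c-1)(c-2)(c+25)}{210}\ge c+1 .
\]
Therefore $\beta_0$ is at least its value at $s=3$, which is
\[
(c+1)\Bigl(q-3c+\frac{c(c+7)(c-6)(c-7)}{120}\Bigr).
\]
Put $t=3$ if $c=2$, $t=6$ if $c=3$, and $t=3c$ if $c\ge4$. Since $(c-6)(c-7)\ge0$ for integers $c$, we get
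\[
\beta_0\ge(c+1)(q-t),\qquad \beta_1\ge g(q):=(c+1)(q-t)+n_6-\tbinom{q+1}{2}.
\]
By \eqref{bounds} we may assume $0\le q\le t$. As $g$ is concave, it is positive on this interval if it is positive at both ends.

For $c\ge4$, both $g(0)$ and $g(t)$ are at least $n_6-\binom{3c+1}{2}$. This is positive, because $n_6/\binom{3c+1}{2}=\frac{(c+1)\cdots(c+5)}{1080(3c+1)}$ increases with $c$ and equals $84/78$ at $c=4$. For $c=3$, we have $g(0)=4$ and $g(6)=7$. For $c=2$, the values $g(0),\dots,g(3)$ are $-2,0,1,1$, and if $q\le1$ then $\beta_2\ge-2+(2s+2)-(s+2)>0$.
\end{proof}

Socle degree $2$ requires one more fact. In characteristic zero it is \cite[Theorem~2.4]{COR}, as cited in \cite{MX}. We include a proof by the classical diagonalization of a pencil.

\begin{Lemma}\label{eight}
Over any field, the pairwise products of eight quadrics in four variables do not span the $35$-dimensional space of quartics.
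\end{Lemma}

\begin{proof}
The maximal minors of the $36\times35$ coefficient matrix of the products are integer polynomials in the coefficients of the quadrics. So it suffices to treat eight general quadrics over $\mathbb C$. Their span $V$ is the annihilator of a general pencil of symmetric bilinear forms on the space of linear forms. In a basis $x_1,\dots,x_4$ diagonalizing the pencil, $x_ix_j\in V$ for all $i\ne j$. The two independent relations
\[
(x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)=(x_1x_4)(x_2x_3)
\]
show that the image of the $36$-dimensional space $\operatorname{Sym}^2V$ has dimension at most $34$.
\end{proof}

\begin{Proposition}\label{short2}
Let $s=2$ and $h=\lambda(\m^2)=n_2-q\ge2$. If $c\le4$ or $h\le3$, then $\delta(J)>0$.
\end{Proposition}

\begin{proof}
Here $\beta_0=(c+1)\bigl(\frac{c(c-1)}{6}-h\bigr)$, which is positive if $c\ge5$ and $h\le3$. For $2\le c\le4$ and $0\le q\le n_2-2$, the bounds \eqref{bounds} give
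\[
\begin{array}{lll}
c=2: & \beta_2=3,1\ \text{ for } q=0,1; & \\
c=3: & \beta_2=16,9,1\ \text{ for } q=0,1,2; & \beta_1=1,1\ \text{ for } q=3,4;\\
c=4: & \beta_2=51,35\ \text{ for } q=0,1; & \beta_1=2,4,5,5,4,2\ \text{ for } q=2,\dots,7.
\end{array}
\]
Only $c=4$, $q=8$ remains. There $\beta_0=0$, so $\delta(J)=\lambda(\n^4/J^2)$, which is positive by Lemma~\ref{eight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\,(d)]
The inequality in (d) says that some $\beta_i$ is positive, so \eqref{bounds} applies. If $c\le4$, use Theorem~\ref{stretched} when $h=1$ and Proposition~\ref{short2} when $h\ge2$.
\end{proof}

\section{Algebras having low multiplicity}

The proof below moves one reduced point away from the origin. This is a familiar device in the study of Hilbert schemes of points; see \cite{CEVV} and the ray families of \cite{CJN}.

\begin{Theorem}\label{low}
If $\lambda(\m^2)\le3$, then $J$ is not bad. Hence Theorem~\ref{Main}\,(e) holds.
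\end{Theorem}

\begin{proof}
Take a counterexample of least length, with coefficient field $k$. The hypothesis passes to quotients, so $\soc A\subseteq\m^2$ by Proposition~\ref{descent}. Also $\m^2$ is not principal by Theorem~\ref{stretched}, and then $\m^3\ne0$ by Proposition~\ref{short2}. So $A$ has Hilbert function $(1,c,2,1)$ and $\lambda(\soc A)=2$.

Write $\m^2=(w)+\soc A$. Multiplication by $w$ is a nonzero linear map $\m/\m^2\to\m^3\simeq k$. Choose variables $x_1,\dots,x_{c-1},y$ of $Q$ so that the $x_i$ span its kernel. Then $x_i\m^2=0$, and hence
\[
K=(x_1,\dots,x_{c-1})\n+(y^3)\subseteq J:\n .
\]
Both sides have colength $c+2$, so they are equal. Thus $\n K\subseteq J\subseteq K$ and $\lambda(K/J)=2$. A basis of $K/\n K$ consists of $y^3$ and the quadratic monomials other than $y^2$. Therefore
\[
J=\n K+(g_i+a_iy^3:\ 1\le i\le n_2-2),
\]
where $a_i\in k$, the $g_i$ are quadrics with no $y^2$ term, and the pairs $(g_i,a_i)$ are linearly independent.

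Now replace $y^3$ by $u=y^2(y-t)$. That is, in $P=k[t][x_1,\dots,x_{c-1},y]$ put $\mathcal N=(x_1,\dots,x_{c-1},y)$ and
\[
\mathcal K=(x_1,\dots,x_{c-1})\mathcal N+(u),\qquad
\mathcal J=\mathcal N\mathcal K+(g_i+a_iu:\ 1\le i\le n_2-2).
\]
Since $x_j^3,\,yu\in\mathcal J$, the $k[t]$-module $P/\mathcal J^2$ is finitely generated. Its fiber at $t=0$ is $Q/J^2$, so $\lambda(Q/J^2)$ is at least the dimension of its fiber over $k(t)$. We estimate that dimension at two points.

At $(0,\dots,0,t)$, the ideal $\mathcal N$ is the unit ideal and $\mathcal J=\mathcal K$ is the maximal ideal. This point contributes $c+1$.

At the origin, $\mathcal K=\mathcal N^2$ and $\mathcal J=\mathcal N^3+(g_i-a_ity^2)$. These $n_2-2$ quadrics are independent, so $\mathcal J$ defines a short algebra with Hilbert function $(1,c,2)$. By Proposition~\ref{short2}, the origin contributes more than $(c+1)(c+3)$.

Hence $\lambda(Q/J^2)>(c+1)(c+4)=(c+1)\lambda(A)$. So $\delta(J)>0$, a contradiction.
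\end{proof}

This completes the proof of Theorem~\ref{Main}.

\end{document}
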